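# A direct proof of the Besau–Werner theorem on dual floating bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besau and Werner computed the volume derivative of the floating body conjugated by duality in spherical, hyperbolic and de Sitter space. They deduced it from a weighted Euclidean theorem and from transformation formulas for curvature. We give a short direct proof that treats the three geometries at once. Its main point is that a parabolic cap is exactly half of a centrally symmetric lens. The same observation gives a short, independent proof of the weighted Euclidean theorem for all $C^{1,1}$ bodies.

## 1. Introduction

Throughout, $d\ge2$, and for $\delta>0$ we put

$$
a_d=\frac{(2\pi)^{\frac{d-1}{2}}}{\Gamma\left(\frac{d+3}{2}\right)},\qquad
\varepsilon=\left(\frac{\delta}{a_d}\right)^{\frac{2}{d+1}} .
$$

We write $dS$ for the surface measure of a convex hypersurface. Its Gauss–Kronecker curvature $H$ is the absolute value of the determinant of its shape operator.

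### Setting

On $\mathbb R^{d+1}$ let $\langle x,y\rangle=x_0y_0+\sigma(x_1y_1+\dots+x_dy_d)$. The choice $\sigma=1$ gives the sphere $\mathbb S^d=\{\langle x,x\rangle=1\}$. The choice $\sigma=-1$ gives

$$
\mathbb H^d=\{\langle x,x\rangle=1,\ x_0>0\},\qquad \mathrm d\mathbb S^d=\{\langle x,x\rangle=-1\}.
$$

Each space carries the metric induced by $\sigma\langle\cdot,\cdot\rangle$ and the corresponding volume $\operatorname{Vol}$. Let $(M,M^*)$ be one of the pairs $(\mathbb S^d,\mathbb S^d)$, $(\mathbb H^d,\mathrm d\mathbb S^d)$, $(\mathrm d\mathbb S^d,\mathbb H^d)$. The dual of $E\subset M$ is

$$
E^*=\{y\in M^*:\langle x,y\rangle\ge0\text{ for all }x\in E\},
$$

and likewise with $M$ and $M^*$ exchanged.

A *convex body* in $M$ is a set $K=M\cap C$, where $C$ is a closed convex cone that has interior points and contains no line. With $\Lambda$ the closed solid future light cone, one also requires $C\setminus\{0\}\subset\operatorname{int}\Lambda$ if $M=\mathbb H^d$, and $\Lambda\setminus\{0\}\subset\operatorname{int}C$ if $M=\mathrm d\mathbb S^d$. The body is of class $C^2_+$ if $\partial K$ is $C^2$ and $H>0$.

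This is the setting of [BW], written in terms of cones. In de Sitter space the conditions say that $K$ is proper and future-directed, with compact boundary. On the sphere, a line in $C$ would put a geodesic arc in $\partial K$, so no $C^2_+$ body is excluded.

Every boundary ray of $C$ meets $M$ exactly once, and $\partial K=M\cap\partial C$ is compact. The dual $L=K^*$ is the convex body $M^*\cap C^*$, where $C^*$ is the dual cone. Its *caps* are the sets

$$
L(p)=\{y\in L:\langle p,y\rangle\le0\},\qquad p\in M .
$$

The floating body of $L$ and the dual floating body of $K$ are

$$
\mathcal F_\delta L=\{p\in M:\operatorname{Vol}L(p)\le\delta\}^*,\qquad K^\delta=(\mathcal F_\delta L)^* .
$$

### The theorems

The principal result of Besau and Werner is the following.

**Theorem 1** ([BW, Theorem 1.1]). *Let $K$ be a spherical, hyperbolic, or proper future-directed de Sitter convex body of class $C^2_+$. Then*

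$$
\lim_{\delta\to0^+}\frac{\operatorname{Vol}(K^\delta\setminus K)}{\varepsilon}=\int_{\partial K}H^{-\frac1{d+1}}\,dS .
$$

They derive it from a Euclidean theorem. For a convex body $L\subset\mathbb R^d$ with a weight $\varphi$, let $L_\delta$ be the intersection of all closed half-spaces $G$ with $\int_{L\setminus G}\varphi\le\delta$. Write $L^\circ$ for the polar body.

**Theorem 2** ([BW, Theorem 3.7]). *Let $L\subset\mathbb R^d$ be a convex body with $0\in\operatorname{int}L$, with $C^1$ boundary and Lipschitz outer unit normal $n$. Let $\varphi:L\to(0,\infty)$ and $\psi:\mathbb R^d\to[0,\infty)$ be continuous, and put $h(x)=x\cdot n(x)$. Then*

$$
\lim_{\delta\to0^+}\frac1\varepsilon\int_{(L_\delta)^\circ\setminus L^\circ}\psi
=\int_{\partial L}H^{\frac{d+2}{d+1}}\,\varphi^{-\frac2{d+1}}\,\frac{\psi(n/h)}{h^{d+1}}\,dS .
$$

In [BW] the right side is written using the centro-affine curvature $H/h^{d+1}$ and the cone-volume measure $h\,dS$.

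### Previous work

Meyer and Werner [MW] proved Theorem 2 for $C^2_+$ bodies and $\varphi=\psi=1$. The only proofs of Theorems 1 and 2 that I know are those of [BW], which proceed in three stages.

1. The displacement of the support function under floating is computed. The sharp upper bound is obtained by reduction to [MW]. This is the hard direction, because a cap of any direction might cut deeper than the cap parallel to the tangent plane.
2. Theorem 2 follows with the help of a rolling-ball estimate and Hug's results on normal boundary points [H1].
3. Theorem 1 follows by projecting $K$ and $K^*$ into $\mathbb R^d$. This stage uses Hug's relations between the curvatures and cone measures of polar bodies [H2]. It also uses the projective formulas for curvature and surface area from [BW1, BW2] and their de Sitter analogues.

The recent work [ABW] on illumination bodies also reaches space forms through a weighted Euclidean theorem.

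### What is new

The statements are those of [BW]. The proofs are new in two respects.

* **A reflection controls the caps of all directions at once.** It gives the sharp constant, allows weights, and supplies the uniform estimate as well (Section 2).
* **Theorem 1 is proved without stages 2 and 3.** A point moving along a normal geodesic of $K$ is dual to a family of parallel hyperplanes in a chart centred at the corresponding point of $\partial K^*$. This shows directly that $\partial K$ moves outward by $(1+o(1))\,\varepsilon H^{-1/(d+1)}$, uniformly; see (6). Theorem 1 is the integral of this statement.

No earlier result on floating bodies is used. Theorem 1 needs only elementary convexity and the calculus of $C^2$ hypersurfaces. Theorem 2 also needs Rademacher's theorem and the area formula.

Several ingredients have a history. The lens is a Macbeath region [M], and bounding caps from below by half a Macbeath region is a standard device for order-of-magnitude estimates [BL]. We use that for a paraboloid this bound is an equality. Relatedly, convolution bodies are known to have the same volume asymptotics as floating bodies ([S]; see [W, Corollary 4]). The duality of Gauss maps in Step 1 is classical [G, Chapters 9–10], and we include its proof. Integration along normals is used for illumination bodies in [ASW]. Approximation by paraboloids, and the use of polar coordinates with dominated convergence in Section 4, are as in [BW].

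## 2. A cap is half of a lens

Write points of $\mathbb R^d$ as $(\xi,z)\in\mathbb R^{d-1}\times\mathbb R$. For a positive definite form $q(\xi)=\frac12\,\xi\cdot Q\xi$, let

$$
P(q,t)=\{(\xi,z):q(\xi)\le z\le t\}.
$$

Integrating the volumes of the ellipsoidal sections gives its Lebesgue measure:

$$
|P(q,t)|=a_d\,(\det Q)^{-1/2}\,t^{\frac{d+1}2}. \tag{1}
$$

**Lemma.** *Let $A\subset\mathbb R^d$ be a Borel set with a Borel weight $\varphi\ge0$, and put $\mu(G)=\int_{A\cap G}\varphi$. Let $m>0$, $\theta\ge1$ and $c=(m^{-2}\det Q)^{1/(d+1)}$.*

*(a) If $A\subset\{z\ge q(\xi)/\theta\}$, $\varphi\le\theta m$ and $0\le t\le c\varepsilon/\theta$, then $\mu(\{z\le t\})\le\delta$.*

*(b) If $A\supset P(\theta q,2t)$, $\varphi\ge m/\theta$ and $t>\theta c\varepsilon$, then $\mu(G)>\delta$ for every closed half-space $G$ containing $(0,t)$.*

*Proof.* (a) By (1),

$$
\mu(\{z\le t\})\le\theta m\,|P(q/\theta,t)|=a_d\,(\theta t/c)^{\frac{d+1}2}\le\delta .
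$$

(b) The lens

$$
D=\{(\xi,z):\theta q(\xi)\le z\le 2t-\theta q(\xi)\}\subset A
$$

is symmetric about the point $(0,t)$, and its lower half is $P(\theta q,t)$. The half-space $G$ and its reflection in $(0,t)$ cover $\mathbb R^d$, so $|G\cap D|\ge\frac12|D|$. Therefore

$$
\mu(G)\ge\frac m\theta\,|P(\theta q,t)|=a_d\left(\frac{t}{\theta c}\right)^{\frac{d+1}2}>\delta .\qquad\square
$$

## 3. Proof of Theorem 1

Let $L=K^*$ and fix $\theta>1$. For a non-null vector $v$, write $[v]=v/\sqrt{|\langle v,v\rangle|}$. For $v$ in $M$ or $M^*$, let $\bar v=\pm v$, with the sign chosen so that $\langle v,\bar v\rangle=1$.

### Step 1. The dual boundary has curvature $1/H$

Let $x\in\partial K$ and $T_x=T_x\partial K$. The only supporting hyperplane of $C$ at $x$ is $\mathbb Rx\oplus T_x$. Hence there is exactly one $\nu(x)\in\partial L$ with $\langle x,\nu(x)\rangle=0$, and $T_x=\{x,\nu(x)\}^\perp$. Thus $\nu$ is a unit normal field of $\partial K$. It is $C^1$, and $d\nu_x:T_x\to T_x$ is the shape operator up to sign, so $|\det d\nu_x|=H(x)>0$.

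The map $\nu:\partial K\to\partial L$ is onto, because every boundary point of $C^*$ is orthogonal to a boundary ray of $C$. It is injective, because $\nu(x)=\nu(x')$ with $x\ne x'$ would make $\nu$ constant along the arc from $x$ to $x'$. So $\nu$ is a $C^1$ embedding, and $\partial L$ has tangent space $T_x$ and unit normal $x$ at $\nu(x)$. This normal field $\nu^{-1}$ is $C^1$. Hence $\partial L$ is $C^2$, and its curvature at $\nu(x)$ is $|\det(d\nu_x)^{-1}|=1/H(x)$.

### Step 2. A chart at the dual point

Put $y=\nu(x)$. Identify the Euclidean space $T_x$ with $\mathbb R^{d-1}$ by an orthonormal basis, and use the central chart of $M^*$ at $y$:

$$
\Phi_x(\xi,z)=[\,y+\xi+z\bar x\,],\qquad |\xi|^2+z^2<1 .
$$

It agrees with the exponential map at $y$ up to second order. So the volume density $\varphi$ in this chart, which is the same function for all $x$, has $\varphi(0)=1$. Also, the second fundamental form of $\partial L$ at $y$ is, up to sign, the Hessian of its graph function.

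Since $\langle x,\cdot\rangle\ge0$ on $L$, the body $L$ is given near the origin by $z\ge f_x(\xi)$ with $f_x\ge0$. By Step 1,

$$
f_x(\xi)=q_x(\xi)+o(|\xi|^2),\qquad q_x(\xi)=\tfrac12\,\xi\cdot Q_x\xi,\qquad \det Q_x=1/H(x),
$$

with $Q_x$ positive definite.

This description is uniform in $x$. Indeed, let $g$ be a $C^2$ defining function of $L$. Near the origin, $g\circ\Phi_x$ depends continuously in the $C^2$ norm on $x$ and the basis, and these range over a compact set. So the implicit function theorem and Taylor's formula apply uniformly, and the $Q_x$ are uniformly positive definite.

We can therefore choose an open ball $U$ about $0$, and then $t_0\in(0,1)$, such that for all $x\in\partial K$ the set $A_x=U\cap\Phi_x^{-1}(L)$ satisfies

$$
U\cap\{z\ge\theta q_x\}\subset A_x\subset\{z\ge q_x/\theta\},\qquad \theta^{-1}\le\varphi\le\theta\ \text{ on }U, \tag{2}
$$

and

$$
P(q_x/\theta,2t_0)\subset\tfrac12U. \tag{3}
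$$

### Step 3. Normal geodesics are dual to parallel caps

The points $x_t=[\,x-t\bar y\,]$ run along the normal geodesic of $\partial K$ at $x$. The velocity at $t=0$ is the outer unit normal $-\bar y$. By the tubular neighbourhood theorem we may decrease $t_0$ so that $(x,t)\mapsto x_t$ is a $C^1$ diffeomorphism from $\partial K\times[0,t_0)$ onto an outer collar of $\partial K$. Its Jacobian with respect to $dS\,dt$ equals $1$ at $t=0$, so we may also assume that it lies in $[\theta^{-1},\theta]$.

Each cap of $L$ is given in the chart by an affine inequality. For the cap $L(x_t)$ this inequality is $z\le t$, because

$$
\langle x-t\bar y,\ y+\xi+z\bar x\rangle=z-t . \tag{4}
$$

For $0\le t<t_0$ this cap lies entirely in $\Phi_x(U)$. To see this, join $y$ to any point of the cap by a segment in the convex cone $C^*\cap\{\langle x_t,\cdot\rangle\le0\}$. By (2)–(4), a ray through this segment that meets $\Phi_x(U)$ meets $\Phi_x(\frac12U)$. By continuity, the rays never leave $\Phi_x(U)$. Thus

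$$
L(x_t)=\Phi_x\bigl(A_x\cap\{z\le t\}\bigr). \tag{5}
$$

### Step 4. The normal displacement

Put $c(x)=H(x)^{-1/(d+1)}$, and let $\delta$ be so small that $\theta\varepsilon\max c<t_0$. We claim that for all $x\in\partial K$,

$$
\begin{aligned}
x_t&\in K^\delta &&\text{if }\ 0\le t\le c(x)\varepsilon/\theta,\\
x_t&\notin K^\delta &&\text{if }\ \theta c(x)\varepsilon<t<t_0 .
\end{aligned}\tag{6}
$$

We apply the Lemma with $A=A_x$, $q=q_x$ and $m=1$. Its hypotheses hold by (2) and (3).

In the first case, part (a) and (5) give $\operatorname{Vol}L(x_t)\le\delta$. Hence $\langle x_t,\cdot\rangle\ge0$ on $\mathcal F_\delta L$, that is, $x_t\in K^\delta$.

In the second case, choose $s$ with $\theta c(x)\varepsilon<s<t$, and let $y'=\Phi_x(0,s)\in L$. By part (b), every cap containing $y'$ has volume greater than $\delta$. Hence $y'\in\mathcal F_\delta L$. But $\langle x_t,y'\rangle<0$ by (4), so $x_t\notin K^\delta$.

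### Step 5. Integration

The set $K^\delta\setminus K$ lies in the collar. Indeed, $K^\delta$ is the trace on $M$ of a convex cone containing $C$. Join a point of $\partial K$ to a given $p\in K^\delta\setminus K$ by a segment avoiding $0$. After leaving $C$, the rays through this segment enter the collar, and they cannot cross the shell $\{x_t:\theta c(x)\varepsilon<t<t_0\}$ excluded by (6). So $p$ is in the collar.

Integrating (6) over the collar now gives, for all small $\delta$,

$$
\theta^{-2}\int_{\partial K}c\,dS\ \le\ \frac{\operatorname{Vol}(K^\delta\setminus K)}{\varepsilon}\ \le\ \theta^{2}\int_{\partial K}c\,dS .
$$

Since $\theta>1$ was arbitrary, Theorem 1 follows. $\square$

## 4. Proof of Theorem 2

We use two textbook facts about the Lipschitz map $n:\partial L\to\mathbb S^{d-1}$ [EG, §§3.1, 3.3]. By Rademacher's theorem it is differentiable almost everywhere, with bounded Jacobian $H$. By the area formula, for Borel $g\ge0$,

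$$
\int_{\partial L}g(n)\,H\,dS=\int_{\mathbb S^{d-1}}g(u)\,\#n^{-1}(u)\,du. \tag{7}
$$

Taking $g=1$ shows that almost every fibre $n^{-1}(u)$ is finite. The fibres are nonempty convex sets, so $\#n^{-1}(u)=1$ almost everywhere.

Write $h_L$ and $h_{L_\delta}$ for the support functions, and put

$$
w_\delta(x)=h(x)-h_{L_\delta}(n(x))\ge0,\qquad x\in\partial L .
$$

Take Cartesian coordinates $(\xi,z)$ with origin $x$ and $z$-axis in the direction $-n(x)$. Then $w_\delta(x)$ is the minimum of $z$ on $L_\delta$. The definition of $L_\delta$ gives two rules.

* If $L\cap\{z\le t\}$ has weight at most $\delta$, then $w_\delta(x)\ge t$.
* If every closed half-space containing $(0,t)$ meets $L$ in weight greater than $\delta$, then $(0,t)\in L_\delta$, so $w_\delta(x)\le t$.

**Uniform bound.** Since $\partial L$ is compact and $n$ is Lipschitz, there are a ball $U$ about the origin and a constant $b>0$, both independent of $x$, such that $L$ is given in $U$ by $z\ge f_x(\xi)$ with $0\le f_x(\xi)\le\frac b2|\xi|^2$. Apply part (b) of the Lemma with $A=L$, $Q=bI$, $m=\min\varphi$, $\theta=1$ and $t=2c\varepsilon$. For small $\delta$ it shows that $L_\delta\neq\emptyset$ and

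$$
w_\delta\le B\varepsilon\quad\text{on }\partial L, \tag{8}
$$

with a constant $B$. In particular, $h_{L_\delta}$ stays bounded away from $0$ on $\mathbb S^{d-1}$ as $\delta\to0$.

**Pointwise limit.** Suppose that $n$ is differentiable at $x$ and $H(x)>0$. Then $\nabla f_x$ is differentiable at $0$, so $f_x=q+o(|\xi|^2)$ with $Q$ positive definite and $\det Q=H(x)$. Given $\theta>1$, shrink $U$ so that $A=L\cap U$ satisfies

$$
U\cap\{z\ge\theta q\}\subset A\subset\{z\ge q/\theta\},\qquad \varphi(x)/\theta\le\varphi\le\theta\varphi(x)\ \text{ on }A .
$$

For small $t$ we have $P(q/\theta,2t)\subset\frac12U$, and hence $L\cap\{z\le t\}\subset U$ by convexity. The Lemma with $m=\varphi(x)$ gives $c\varepsilon/\theta\le w_\delta(x)\le\theta c\varepsilon$ for small $\delta$. Therefore

$$
\lim_{\delta\to0^+}\frac{w_\delta(x)}\varepsilon=H(x)^{\frac1{d+1}}\,\varphi(x)^{-\frac2{d+1}} . \tag{9}
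$$

**Integration.** The radial function of a polar body is the reciprocal of the support function. Polar coordinates with radius $1/s$, followed by (7), give

$$
\begin{aligned}
\frac1\varepsilon\int_{(L_\delta)^\circ\setminus L^\circ}\psi
&=\frac1\varepsilon\int_{\mathbb S^{d-1}}\int_{h_{L_\delta}(u)}^{h_L(u)}\frac{\psi(u/s)}{s^{d+1}}\,ds\,du\\
&=\int_{\partial L}\frac H\varepsilon\int_{h-w_\delta}^{h}\frac{\psi(n/s)}{s^{d+1}}\,ds\,dS .
\end{aligned}
$$

By (8), the integrand over $\partial L$ is uniformly bounded. It vanishes where $H=0$. At almost every other point, (9) and the continuity of $\psi$ show that it tends to

$$
H^{\frac{d+2}{d+1}}\,\varphi^{-\frac2{d+1}}\,\psi(n/h)\,h^{-(d+1)}.
$$

Dominated convergence proves Theorem 2. $\square$
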